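\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\C P}
\newcommand{\RP}{\R P}
\newcommand{\sphere}[1]{\mathbb S^{#1}}
\newcommand{\Jo}{J_\circ}
\newcommand{\go}{g_\circ}
\newcommand{\Dtwo}{\mathcal D_1^2}
\newcommand{\Dfour}{\mathcal D_2^4}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\spt}{\mathfrak{sp}(2)}
\newcommand{\sut}{\mathfrak{su}(2)}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
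\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\im}{Im}

\title[Homogeneous totally real surfaces of nearly K\"ahler $\CP^3$]{A short proof of the classification of homogeneous totally real surfaces of nearly K\"ahler $\CP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short and self-contained proof is given of the classification, due to Liefsoens, Ma and Vrancken, of the extrinsically homogeneous totally real surfaces in the nearly K\"ahler $\CP^3$, including the minimal ones. Up to congruence, these surfaces are one projective line and the two-dimensional orbits of real points under a maximal torus of $\Sp(2)$. The classification of Codazzi totally real surfaces is also reproved.
\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold is \emph{nearly K\"ahler} when the covariant derivative of its almost complex structure $J$ is skew-symmetric \cite{gray}. By a theorem of Butruille \cite{butruille}, there are four simply connected homogeneous examples of dimension six that are not K\"ahler. One of them is $\CP^3$, viewed as the twistor space of $\sphere4$. Its almost complex curves were studied by Aslan \cite{aslan1}, and its Lagrangian submanifolds by Aslan \cite{aslan2} and by Liefsoens and Van der Veken \cite{LV}, among others.

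Liefsoens, Ma and Vrancken \cite{LMV} began the study of its totally real surfaces. Their main theorem \cite[Theorem 8.1]{LMV} says that an extrinsically homogeneous one is either a particular sphere or a flat torus from one of four families, and it lists the minimal examples. Their proof, the only one we know of, goes through the list of subalgebras of $\spt$ and solves systems of commutator equations for each position of the tangent plane. The sphere is recognised by a separate congruence theorem, which rests on a division into three types and on the Ricci equation. The minimal tori are found by computing the mean curvature of every family.

The proof below needs none of these steps. It evaluates the fundamental two-form on two Killing fields. For orbits of $\SU(2)$ this gives an equation for a weight, and for orbits of a torus it says that one complex number is real. Minimality is then decided by a single $2\times2$ determinant.

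Several ingredients have appeared before. For a torus, the function we evaluate is the multi-moment map computed by Russo \cite{russo} and Aslan \cite[Proposition 6.7]{aslan1}. Russo identified the orbit space of its zero set with $\RP^3/\mathbb Z_2^2$ \cite[Proposition 5.2]{russo}, so Proposition~\ref{prop:tori} is essentially his; we include its few lines of proof. Representations of $\SU(2)$ and moment-type maps were used for three-dimensional orbits in \cite{aslan2}. Finding minimal orbits as critical points of the volume is the method of Hsiang and Lawson \cite{HL}. Our contribution is the reduction to these ideas, the weight argument for the sphere, and the determinant that treats the K\"ahler and nearly K\"ahler metrics together.

In Section~\ref{sec:description}, we fix notation and derive the formula for the two-form. Section~\ref{sec:examples} recalls the examples of \cite{LMV}, and Section~\ref{sec:EH} proves the main result, Theorem~\ref{thm:EH}. Section~\ref{sec:codazzi} is independent of it and gives a short proof of the second principal classification in \cite{LMV}, that of the Codazzi surfaces. The remaining results of \cite{LMV} are not treated, and no result of that paper is used.

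\section{Description of the nearly K\"ahler \texorpdfstring{$\CP^3$}{CP3}}\label{sec:description}

\subsection{The Hopf fibration}
Let $e_1,\dots,e_4$ be the standard basis of $\C^4$, let $(z,w)=\sum z_k\overline{w_k}$, and let $\langle\cdot,\cdot\rangle$ be the real part of this product. We identify $\C^4$ with $\HH^2$ by means of the antilinear map
\[ j(z_1,z_2,z_3,z_4)=(-\bar z_2,\bar z_1,-\bar z_4,\bar z_3). \]
The form $\Omega(z,w)=(z,jw)$ is complex bilinear, alternating and non-degenerate. The group $\Sp(2)$ consists of the unitary maps commuting with $j$. It is transitive on pairs of unit vectors $p,q$ with $q\perp\HH p$.

Write $[p]$ for the image of $p\in\sphere7$ under the Hopf fibration. The tangent space of $\CP^3$ at $[p]$ is identified with $(\C p)^\perp$, where the Fubini--Study metric $\go$ is $\langle\cdot,\cdot\rangle$ and the K\"ahler structure $\Jo$ is multiplication by $i$. It splits into $\Dtwo=\C\,jp$ and $\Dfour=(\HH p)^\perp$. Let $P$ be $-1$ on $\Dtwo$ and $1$ on $\Dfour$. The nearly K\"ahler structure is
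\[ J=P\Jo,\qquad g=\go|_{\Dtwo}+2\go|_{\Dfour}. \]
The two-forms $\omega=g(J\cdot,\cdot)$ and $\omega_\circ=\go(\Jo\cdot,\cdot)$ are therefore related by
\begin{equation}\label{eq:omega}
\omega=2\omega_\circ-3\,\omega_\circ|_{\Dtwo}.
\end{equation}

All surfaces are connected. A surface is \emph{totally real} if $\omega$ vanishes on it, and \emph{K\"ahler totally real} if $\omega_\circ$ does. As in \cite{LMV}, it is \emph{extrinsically homogeneous} if it is an orbit of a Lie subgroup of $\Sp(2)$. All our congruences are given by elements of $\Sp(2)$.

\subsection{The two-form on an orbit}
For $A\in\spt$, let $\hat A$ be the value at $[p]$ of the Killing field of $A$, that is, the projection of $Ap$ to $(\C p)^\perp$. Its component in $\Dtwo$ is $\beta(A)\,jp$, where $\beta(A)=(Ap,jp)$.

\begin{lemma}\label{lem:omega}
For $A,B\in\spt$, we have $2\omega_\circ(\hat A,\hat B)=\langle i[A,B]p,p\rangle$ and
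\begin{equation}\label{eq:key}
\omega(\hat A,\hat B)=\langle i[A,B]p,p\rangle+3\im\big(\beta(A)\overline{\beta(B)}\big).
\end{equation}
\end{lemma}
\begin{proof}
The components of $Ap$ and $Bp$ in $\C p$ are real multiples of $ip$, so $\omega_\circ(\hat A,\hat B)=\langle iAp,Bp\rangle$. As $A$ and $B$ are skew-Hermitian, this equals both $\langle iABp,p\rangle$ and $-\langle iBAp,p\rangle$. This proves the first formula, and the second follows from \eqref{eq:omega}.
\end{proof}

\section{Examples of totally real surfaces}\label{sec:examples}

\subsection{The sphere}\label{sec:sphere}
For $0<\theta<\pi/2$, let $S_\theta$ be the projective line of
\[ L_\theta=\Span_\C\{e_1,\ i\cos\theta\,e_2+\sin\theta\,e_4\}. \]
It is almost complex and totally geodesic for K\"ahler $\CP^3$. The group $\SU(L_\theta)$ preserves $\Omega|_{L_\theta}$, so its $\HH$-linear extension to $\C^4=L_\theta\oplus jL_\theta$ is unitary. Hence $S_\theta$ is extrinsically homogeneous. Evaluating at $[e_1]$, we find that along $S_\theta$
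\[ \omega=(2-3\cos^2\theta)\,\omega_\circ,\qquad g=(2-\cos^2\theta)\,\go. \]
So $S_\theta$ is totally real exactly when $\cos^2\theta=2/3$. We call this surface $S$; it is the sphere of \cite[Section 5.1]{LMV}. The area $(2-\cos^2\theta)\pi$ is not stationary at this value of $\theta$, so $S$ is not minimal for $g$.

\subsection{The tori}\label{sec:tori}
We write elements of $\spt$ in $2\times2$ blocks, using the quaternion units
$\qi=\left(\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\right)$,
$\qj=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $\qk=\qi\qj$. The tori of \cite[Section 5.1]{LMV} are the orbits $[e^{tX}e^{sY}e_1]$ of the commuting matrices
\begin{equation}\label{eq:XY}
X=\begin{pmatrix}-\nu\qi&\qj\\ \qj&\rho\qi+\sigma\qj\end{pmatrix},\qquad
Y=\begin{pmatrix}-\mu\qi+\qj&-\nu\qi\\ -\nu\qi&(\mu+\sigma\nu)\qi+(1-\nu^2-\rho\nu)\qj\end{pmatrix},
\end{equation}
whose real parameters satisfy
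\begin{equation}\label{eq:constraint}
\sigma(\mu+\sigma\nu)=(\rho+\nu)(1-\rho\nu).
\end{equation}
Our $X$ is $\sqrt2$ times the one in \cite{LMV}, and our $\rho,\sigma$ are $2\sqrt2$ times theirs. The four families exhaust the solutions of \eqref{eq:constraint}, as follows.

\begin{description}
\item[Family 1] Here $\sigma=0$ and $\rho=-\nu$. Then $X^2=-(1+\nu^2)$ and $Y^2=-(1+\mu^2+\nu^2)$, so the orbit is parametrised by
\[ \Big(\cos t+\frac{\sin t}{\sqrt{1+\nu^2}}X\Big)\Big(\cos s+\frac{\sin s}{\sqrt{1+\mu^2+\nu^2}}Y\Big)e_1. \]
For $\mu=\nu=0$, this is $(\cos s\cos t,-\sin s\cos t,-\sin s\sin t,-\cos s\sin t)$. Moving $(e_1\pm e_3)/\sqrt2$ to $e_1,e_3$ and reparametrising gives the \emph{Clifford torus} $[\cos t:\sin t:\cos s:\sin s]$ in $\RP^3$.

\item[Families 2 and 3] Here $\sigma=0$ and $\rho\nu=1$, with $\mu=0$ and $\mu\neq0$, respectively. Put $w_1=(1,0,0,i\nu)$, $w_2=(\nu,0,0,-i)$ and $r=\sqrt{\mu^2+(1+\nu^2)^2}$. Then $w_2\perp\HH w_1$, $(1+\nu^2)e_1=w_1+\nu w_2$, and
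\[ Xw_1=0,\quad Xw_2=-i(\nu+\nu^{-1})w_2,\quad Yw_1=-i\mu w_1-(1+\nu^2)jw_1,\quad Yw_2=-i\mu w_2. \]
So the orbit is parametrised by
\begin{equation}\label{eq:fam23}
\frac1{1+\nu^2}\Big(\big(\cos s-\tfrac{i\mu}{r}\sin s\big)w_1-\tfrac{1+\nu^2}{r}\sin s\;jw_1+\nu e^{-i(t+\mu s/r)}w_2\Big).
\end{equation}
In particular, Family 2 is congruent to $[\cos t:\sin t:\nu e^{is}:0]$.

\item[Family 4] Here $\sigma\ne0$, and \eqref{eq:constraint} determines $\mu$.
\end{description}

\begin{remark}
The formula printed for Family 3 in \cite{LMV} has $\frac\mu re^{-is}$ where \eqref{eq:fam23} has $\cos s-\frac{i\mu}r\sin s$. This is a misprint: the printed vector does not have unit length, and the family is constructed there as an orbit of $[e_1]$.
\end{remark}

\section{Extrinsically homogeneous totally real surfaces}\label{sec:EH}

Let $T=\{\diag(e^{it},e^{-it},e^{is},e^{-is})\}$ be the standard maximal torus of $\Sp(2)$, with Lie algebra $\mathfrak t$.

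\begin{theorem}\label{thm:EH}
Let $M$ be an extrinsically homogeneous totally real surface of nearly K\"ahler $\CP^3$. Then one of the following holds.
\begin{itemize}
\item $M$ is a flat torus and is K\"ahler totally real. It is congruent to $T\cdot[p]$ for some $[p]\in\RP^3$, and to a member of one of Families 1--4.
\item $M$ is almost complex for K\"ahler $\CP^3$ and is congruent to the sphere $S$.
\end{itemize}
Moreover, $M$ is minimal for $g$ if and only if it is congruent to the Clifford torus or to Family 2 with $\nu^2=(1+\sqrt{17})/8$. It is minimal for $\go$ if and only if it is congruent to $S$, to the Clifford torus, or to Family 2 with $\nu^2=1/2$. The last surface is congruent to the torus $|z_1|=|z_2|=|z_3|$ in $\CP^2=\{z_4=0\}$.
\end{theorem}

\begin{remark}
The list of $\go$-minimal surfaces in \cite[Theorem 8.1]{LMV} names only the two tori. The sphere has to be included, since it is totally geodesic for $\go$, as is also noted in \cite{LMV}. The torus in $\CP^2$ is the one of \cite{LOY}.
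\end{remark}

Lemma~\ref{lem:groups} and Propositions~\ref{prop:sphere} and~\ref{prop:tori} find the surfaces. Proposition~\ref{prop:minimal}, together with Section~\ref{sec:sphere}, finds the minimal ones. Lemma~\ref{lem:families} only translates the tori into the parameters of \cite{LMV}.

\begin{lemma}\label{lem:groups}
An extrinsically homogeneous surface $M$ is congruent to an orbit of $T$, or is an orbit of a connected subgroup with Lie algebra $\sut$.
\end{lemma}
\begin{proof}
Let $\mathfrak k\subset\spt$ be the Lie algebra of a group with orbit $M$. It has an invariant inner product, so the ideal acting trivially on $M$ has a complementary ideal. Replacing $\mathfrak k$ by that complement, we may assume that $\mathfrak k$ embeds in the Killing fields of the surface $M$. Then $2\le\dim\mathfrak k\le3$. A compact Lie algebra of such a dimension is abelian or $\sut$. In the abelian case, $\mathfrak k$ is conjugate to $\mathfrak t$, because $\Sp(2)$ has rank two.
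\end{proof}

\begin{proposition}\label{prop:sphere}
A totally real surface $M$ that is an orbit of a connected subgroup with Lie algebra $\mathfrak k\cong\sut$ is congruent to $S$.
\end{proposition}
\begin{proof}
Let $[p]\in M$. Choose $E_0,E_\pm\in\mathfrak k+i\mathfrak k$ with
\[ [E_0,E_\pm]=\pm2E_\pm,\qquad [E_+,E_-]=E_0,\qquad E_-=E_+^\dagger, \]
such that $iE_0$ spans the isotropy algebra of $[p]$. Then $p$ is a weight vector, $E_0p=mp$, and we may assume that the integer $m$ is non-negative. Note that
\begin{equation}\label{eq:norms}
|E_-p|^2=m+|E_+p|^2.
\end{equation}
The map $j$ is antilinear and commutes with $iE_0$, so it reverses weights. Thus $jp$ has weight $-m$, while $E_\pm p$ has weight $m\pm2$. It follows that $(E_+p,jp)=0$, and that $c=(E_-p,jp)$ vanishes unless $m=1$.

Apply \eqref{eq:key} to the elements $A=E_+-E_-$ and $B=i(E_++E_-)$ of $\mathfrak k$. Since $[A,B]=2iE_0$, $\beta(A)=-c$ and $\beta(B)=ic$, we get
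\[ 3|c|^2=2m. \]
Hence either $m=0$, or $m=1$ and $|c|^2=2/3$.

Suppose that $E_+p\neq0$. Then $E_+p,\,p,\,jp,\,jE_+p$ form a basis of $\C^4$, with weights $m+2$, $m$, $-m$, $-m-2$. If $m=1$, this forces $E_-p=c\,jp$, and \eqref{eq:norms} gives $|c|>1$, a contradiction. If $m=0$, the weights show that $\C^4$ is the sum of the irreducible representations of dimensions three and one. The fixed vectors then form a $j$-invariant complex line, which is impossible because $jz\perp\C z$.

So $E_+p=0$. As $[p]$ is not a fixed point, \eqref{eq:norms} gives $m=1$ and $|E_-p|=1$. Thus $p$ is a highest weight vector of weight one, and $M$ is the projective line through $[p]$ and $[E_-p]$. Up to a phase, $E_-p=i\sqrt{2/3}\,jp+\sqrt{1/3}\,q$ for a unit vector $q\perp\HH p$. The element of $\Sp(2)$ sending $p,q$ to $e_1,e_4$ maps $M$ to $S$.
\end{proof}

\begin{proposition}\label{prop:tori}
A two-dimensional orbit of $T$ is a flat torus and is K\"ahler totally real. It is totally real if and only if it meets $\RP^3$.
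\end{proposition}
\begin{proof}
The first claim holds because $T$ is abelian; see Lemma~\ref{lem:omega}. Take the basis $A=\diag(\qi,0)$, $B=\diag(0,\qi)$ of $\mathfrak t$. At $p=(z_1,z_2,z_3,z_4)$, we have $\beta(A)=-2iz_1z_2$ and $\beta(B)=-2iz_3z_4$, so that \eqref{eq:key} reads
\[ \omega(\hat A,\hat B)=12\im(z_1z_2\,\overline{z_3z_4}). \]
This is $T$-invariant and vanishes for real $p$. Conversely, if it vanishes, we can multiply $p$ by a phase to make both $z_1z_2$ and $z_3z_4$ real. An element of $T$ then makes all four coordinates real.
\end{proof}

\begin{proposition}\label{prop:minimal}
Let $[p]\in\RP^3$ have a two-dimensional $T$-orbit. The orbit is minimal if and only if it is congruent to the Clifford torus or to Family 2, where $\nu^2=(1+\sqrt{17})/8$ for the metric $g$ and $\nu^2=1/2$ for the metric $\go$.
\end{proposition}
\begin{proof}
Consider the metric $\go|_{\Dtwo}+(1+\epsilon)\go|_{\Dfour}$, which is $\go$ for $\epsilon=0$ and $g$ for $\epsilon=1$. Write
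\[ p=\big(\sqrt a\cos\tfrac\phi2,\ \sqrt a\sin\tfrac\phi2,\ \sqrt b\cos\tfrac\psi2,\ \sqrt b\sin\tfrac\psi2\big),\qquad a+b=1. \]
With $A,B$ as in the previous proof, $Ap$ and $Bp$ are orthogonal and have squared lengths $a$ and $b$. Their components along $p,jp$ are $(ia\cos\phi,-ia\sin\phi)$ and $(ib\cos\psi,-ib\sin\psi)$. Hence the Gram matrix of $\hat A,\hat B$ is
\[ \begin{pmatrix}a^2\sin^2\phi&ab\sin\phi\sin\psi\\ ab\sin\phi\sin\psi&b^2\sin^2\psi\end{pmatrix}
+(1+\epsilon)ab\begin{pmatrix}1&-\cos(\phi-\psi)\\-\cos(\phi-\psi)&1\end{pmatrix}. \]
Using $2\sin\phi\sin\psi\cos(\phi-\psi)=\sin^2\phi+\sin^2\psi-\sin^2(\phi-\psi)$, its determinant is $(1+\epsilon)\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta=ab\big(a\sin^2\phi+b\sin^2\psi+\epsilon\,ab\sin^2(\phi-\psi)\big).
\end{equation}
The orbit is a surface exactly where $\Delta>0$, and there $a,\phi,\psi$ are local coordinates on $\RP^3$.

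The area of the immersion $T\to T\cdot[p]$ is a constant times $\sqrt\Delta$. So if the orbit is minimal, $[p]$ is a critical point of $\Delta$. For the converse, note that complex conjugation commutes with $j$. It is therefore an isometry, and it preserves the orbit and fixes $[p]$. Hence the mean curvature vector $H$ at $[p]$ is tangent to $\RP^3$. Moving $[p]$ inside $\RP^3$ with velocity $H$ changes the area at the rate $-2\int|H|^2$, so $H=0$ at a critical point.

Put $x=\sin(2\phi-2\psi)$. The equations $\Delta_\phi=\Delta_\psi=0$ say that $\sin2\phi=-\epsilon bx$ and $\sin2\psi=\epsilon ax$. By the subtraction formula,
\[ x=-\epsilon x\,(a\cos2\phi+b\cos2\psi). \]
If $x\neq0$, this forces $\cos2\phi=\cos2\psi=-1$, which gives $x=0$ after all. So the two equations are equivalent to $\sin2\phi=\sin2\psi=0$. The elements $\diag(\qj,1)$ and $\diag(1,\qj)$ and the exchange of the two blocks normalise $T$. They shift $\phi$ or $\psi$ by $\pi$, or exchange $(a,\phi)$ with $(b,\psi)$. As $\Delta>0$, two cases remain. To identify them, we use the matrix
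\[ Q=\frac{e^{i\pi/4}}{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix}\in\SU(2),\qquad Q\begin{pmatrix}\cos t\\ \sin t\end{pmatrix}=\frac{e^{i\pi/4}}{\sqrt2}\begin{pmatrix}e^{it}\\e^{-it}\end{pmatrix}. \]

\textit{Case 1: $\phi=\psi=\pi/2$.} Then $\Delta=ab$, which is critical only at $a=1/2$. The orbit is $[e^{it}:e^{-it}:e^{is}:e^{-is}]$, the image of the Clifford torus under $\diag(Q,Q)$.

\textit{Case 2: $\phi=\pi/2$, $\psi=0$.} With $\nu^2=b/a$, the orbit is $[e^{it}:e^{-it}:\sqrt2\,\nu e^{is}:0]$. This is the image under $\diag(Q,1)$ of the torus $[\cos t:\sin t:\nu e^{is}:0]$ of Family 2. Here $\Delta=a^2b(1+\epsilon b)$. For $\epsilon=0$, it is critical only at $a=2/3$, so $\nu^2=1/2$ and the orbit is $|z_1|=|z_2|=|z_3|$, $z_4=0$. For $\epsilon=1$, it is critical when $4a^2-9a+4=0$, so $a=(9-\sqrt{17})/8$ and $\nu^2=(1+\sqrt{17})/8$.
\end{proof}

\begin{lemma}\label{lem:families}
A two-dimensional orbit $T\cdot[p]$ with $p$ real is congruent to a member of one of Families 1--4.
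\end{lemma}
\begin{proof}
The real matrices in $\Sp(2)$ form the unitary group of $(\R^4,j)$, so one of them sends $p$ to $e_1$. It conjugates $\mathfrak t$ to an algebra of purely imaginary matrices, whose blocks lie in $\Span\{\qi,\qk\}$. We conjugate further by $\diag(e^{\pi\qi/4},e^{\pi\qi/4})$, which fixes $[e_1]$. Now all blocks lie in $\Span\{\qi,\qj\}$, and the two off-diagonal blocks of each element are equal. No non-zero element of this algebra fixes $[e_1]$, since the orbit is a surface.

Choose $X\ne0$ in the algebra with $X_{11}\in\R\qi$. Then $X_{12}\neq0$. After scaling and conjugating by some $\diag(1,e^{\theta\qk})$, we have $X_{12}=\qj$, so $X$ is as in \eqref{eq:XY}. Next choose $Y\neq0$ with $Y_{12}=-\nu'\qi$ for some $\nu'\in\R$, and write $Y_{11}=-\mu\qi+\delta\qj$ and $Y_{22}=c\qi+d\qj$. The blocks of $[X,Y]=0$ in positions $11$, $12$ and $22$ are
\[ 2(\nu'-\delta\nu)\qk,\qquad (\delta-\nu\nu'-\rho\nu'-d)+(\mu+\sigma\nu'-c)\qk,\qquad 2(\nu'+\rho d-\sigma c)\qk. \]
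If $\delta=0$, then $\nu'=0$ and $Y$ fixes $[e_1]$. So we can scale to $\delta=1$, and the three equations become \eqref{eq:XY} and \eqref{eq:constraint}.
\end{proof}

This completes the proof of Theorem~\ref{thm:EH}.

\section{Codazzi totally real surfaces}\label{sec:codazzi}

A surface is \emph{Codazzi} if the covariant derivative of its second fundamental form is totally symmetric. By the Codazzi equation, this means that $R(X,Y)Z$ is tangent whenever $X,Y,Z$ are. We use the curvature tensor of $g$ from \cite[Theorem 4.1]{LV}; an equivalent expression is in \cite{DL}. With $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$, it is
\begin{align*}
R(X,Y)={}&\tfrac54X\wedge Y+\tfrac12\big(\Jo X\wedge\Jo Y+2g(X,\Jo Y)\Jo\big)-\tfrac14\big(JX\wedge JY+2g(X,JY)J\big)\\
&-\tfrac12\big((X\wedge Y)P+P(X\wedge Y)-2P(X\wedge Y)P\big).
\end{align*}
Following \cite{LMV}, a curve $f$ in $\sphere3\subset\HH$ is \emph{Legendre} if $f'\perp if$, and a curve $\gamma$ in $\sphere7$ is \emph{Legendre} if $\gamma'\perp\HH\gamma$. The next statement is \cite[Theorem 9.2]{LMV}.

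\begin{theorem}
A totally real surface $M$ of nearly K\"ahler $\CP^3$ is Codazzi if and only if it is locally of the form $[f(v)\gamma(u)]$, where $f$ and $\gamma$ are unit speed Legendre curves in $\sphere3$ and $\sphere7$, with $f(0)=1$ and $f'(0)=j$.
\end{theorem}
\begin{proof}
At a point of $M$, take an orthonormal tangent basis $U,V$ with $g(PU,V)=0$. Put $\alpha_1=g(PU,U)$, $\alpha_2=g(PV,V)$ and $c=g(\Jo U,V)$. Modulo tangent vectors, $2R(U,V)V$ equals
\begin{equation}\label{eq:N}
N=-3c\,\Jo V+(2\alpha_2-1)PU,
\end{equation}
and the same holds with $U$ and $V$ exchanged.

Suppose that $M$ is Codazzi. Since $N\perp V$, we have $N=xU$ for some $x$. Taking inner products with the orthogonal unit vectors $\Jo V$ and $PU$ gives $3c=xc$ and $2\alpha_2-1=x\alpha_1$. If $c\neq0$, then $2\alpha_2-1=3\alpha_1$ and, by symmetry, $2\alpha_1-1=3\alpha_2$. Then $\alpha_1=\alpha_2=-1$ and the tangent plane is $\Dtwo$, which is not totally real. So $c=0$.

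Let $U_1,V_1$ be the components of $U,V$ in $\Dtwo$. From $g(U,V)=g(PU,V)=0$ and $g(\Jo U,V)=g(JU,V)=0$, we see that $V_1$ is orthogonal to $U_1$ and $\Jo U_1$. So one of them vanishes, say $V_1$. Then $\alpha_2=1$ and $PU=N=xU$. Thus the tangent plane either lies in $\Dfour$, or is spanned by a vector of $\Dtwo$ and a vector of $\Dfour$. By continuity, the same alternative holds on all of $M$.

In the first case, a local lift $F(u,v)$ satisfies $\Omega(F_u,F)=\Omega(F_v,F)=0$, and differentiating gives $\Omega(F_u,F_v)=0$. So the complex span of $F,F_u,F_v$ is isotropic and has dimension at most two. The tangent plane is then a complex line in $\Dfour$, which is not totally real.

In the second case, choose local coordinates with $\partial_u\in\Dfour$ and $\partial_v\in\Dtwo$. As $\omega_\circ$ vanishes on $M$, the one-form $\langle dF,iF\rangle$ is closed, and a change of phase makes it zero (compare \cite{reckziegel}). Then $F_v\in\HH F$ and $F_u\perp\HH F$. The first relation gives $F=f(u,v)\gamma(u)$ with $\gamma(u)=F(u,0)$. The second shows that $\gamma$ is Legendre and that $f_u=0$. Finally, $F_v\perp iF$ says that $f$ is Legendre. After reparametrising, both curves have unit speed, with $f(0)=1$ and $f'(0)=e^{i\theta}j$. Replacing $f,\gamma$ by $e^{-i\theta/2}fe^{i\theta/2}$ and $e^{-i\theta/2}\gamma$ makes $\theta=0$.

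Conversely, the tangent planes of $[f(v)\gamma(u)]$ are spanned by unit vectors $U\in\Dtwo$ and $V\in\Dfour$. Such planes are totally real, have $c=0$ and are $P$-invariant. By \eqref{eq:N}, the surface is Codazzi.
\end{proof}

\end{document}
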